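\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A classical proof of Lecuona's theorem on slice pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecuona proved that, outside an exceptional family, the parameters of a smoothly slice pretzel knot with one even parameter cancel in pairs, up to a remainder which describes the unknot. We give a short proof that uses neither Donaldson's theorem nor Heegaard Floer homology. The Levine--Tristram signatures reduce the problem to a statement about sums of sawtooth functions. This leaves one family of knots, which is excluded by a Casson--Gordon signature and the Fox--Milnor condition. The argument applies to topologically slice knots and needs no exceptional family.
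\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The pretzel link $P(p_1,\dots,p_n)$ consists of $n$ columns of half twists, $p_i$ of them in the $i$-th column, joined cyclically along the top and along the bottom. Throughout this paper $n\geq3$, $|p_i|>1$ for all $i$, and exactly one $p_i$ is even, so that the link is a knot. Building on the work of Lisca \cite{Li} on $2$--bridge knots and of Greene and Jabuka \cite{GJ} on pretzel knots with three odd parameters, Lecuona \cite[Theorem~1.1]{Le} found a necessary condition for such a knot to be smoothly slice. We prove her theorem in the following form.

\begin{thm}\label{t:main}
Let $K=P(p_1,\dots,p_n)$ be a topologically slice pretzel knot with one even parameter. Then, after reordering, $(p_1,\dots,p_n)$ equals
\begin{itemize}
\item[$(1)$] $(q_1,-q_1\pm1,q_2,-q_2,\dots,q_{n/2},-q_{n/2})$ if $n$ is even;
\item[$(2)$] $(q_0,q_1,-q_1,\dots,q_{(n-1)/2},-q_{(n-1)/2})$ if $n$ is odd.
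\end{itemize}
\end{thm}

The statement in \cite{Le} assumes that $K$ is smoothly slice. It also leaves out the parameter sets
\[
\{a,\,-a-2,\,-\tfrac{(a+1)^2}{2},\,q_1,-q_1,\dots,q_r,-q_r\},\qquad a\equiv1,11,37,47,49,59\pmod{60}.
\]
These exceptions were reduced by Miller \cite{Mi} and by Kim, Lee and Song \cite{KLS}, and were recently removed by Saurabh \cite{Sa}. Miller also treated topological sliceness for $n=3$. For $n\geq4$ the topological statement appears to be new.

Lecuona's proof has four stages. Donaldson's theorem embeds the lattice of a definite plumbing in a diagonal lattice, and the embeddings are classified, in three cases, with the help of the Wu class. Heegaard Floer correction terms then reduce the candidates to two families. The first family is excluded by Casson--Gordon invariants and the second, apart from the exceptions, by Alexander polynomials.

We replace the first two stages by an observation about Seifert matrices. The knot $K$ is very close to a connected sum of $(2,p)$ torus links. Hence, if $K$ is slice, a certain sum of sawtooth functions is bounded by $1$. A mean square estimate and the nonvanishing of Dirichlet's $L(1,\chi)$ show that such a sum has only three terms. This proves Theorem~\ref{t:main} for $n$ even. For $n$ odd it leaves only the knots $P(a,-a-2,-2\kappa)$ with cancelling pairs added, and these are excluded by the two classical obstructions of the last two stages. No gauge theory, Floer homology or lattice embedding is used, and no result of \cite{Le,Mi,KLS,Sa} is assumed.

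Several of the ingredients have earlier sources. Bounded sums of sawtooth functions occur in the study of integral factorial ratios \cite{Bo}, where the mean square was exploited by Soundararajan \cite{So}. Lemma~\ref{l:terminal} is a form of the terminal lemma \cite{MS,Re}. For three strands, the Casson--Gordon computation of Section~\ref{s:CG} goes back to \cite{Le} and \cite{Mi}. Lemma~\ref{l:order} and its use when $a\equiv3\pmod4$ come from \cite{Le,KLS}. The idea of using a congruence to force a sign change on an interval without roots is due to Saurabh \cite{Sa}. He applies it to an auxiliary polynomial, while Lemma~\ref{l:sign} applies it directly to the Fox--Milnor factor.

Section~\ref{s:pre} collects the formulas we need. Section~\ref{s:family} deals with the special family. Section~\ref{s:general}, which can be read independently of Section~\ref{s:family}, reduces the general case to that family. The Alexander polynomial is computed in the Appendix.

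\section{Preliminaries}\label{s:pre}

From now on \emph{slice} means topologically slice. We use two standard properties of a slice knot $K$. Its Alexander polynomial satisfies the Fox--Milnor condition $\Delta_K(t)\doteq g(t)g(t^{-1})$ for some $g\in\Z[t]$, where $\doteq$ is equality up to a unit of $\Z[t^{\pm1}]$ \cite{FM}. Its Levine--Tristram signature, the signature of $(1-\omega)V+(1-\bar\omega)V^T$ for a Seifert matrix $V$, vanishes for all but finitely many $\omega\in S^1$ \cite{Lev,Tr}.

\subsection{Alexander polynomial of pretzel knots}

After a cyclic permutation we may assume that $p_1$ is the even parameter. Orient $K$. Two neighbouring columns are joined by an upper and a lower arc. Next to the even column these arcs point in opposite directions, and passing an odd column reverses both directions. It follows that the two strands of an odd column are parallel, and that those of the even column are parallel if and only if $n$ is even. Our convention is that a parallel column with $p_i>0$ has positive crossings. We give the torus link $T(2,p)$ its orientation as a closed $2$--braid.

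We work with the variable $x=-t$ and write
\[
[p]=\frac{x^p-1}{x-1},\qquad \phi_p=\frac{x^p+1}{x^p-1}.
\]
The following formulas are known (see \cite{Be}), and a derivation is given in the Appendix:
\begin{equation}\label{e:alex}
\Delta_K(-x)\doteq
\begin{cases}
\displaystyle \frac{x-1}{2}\Big(\sum_{i=1}^n\phi_{p_i}\Big)\prod_{i=1}^n[p_i] & \text{if $n$ is even,}\\[3ex]
\displaystyle \Big(1+\frac{p_1}{4}(x-x^{-1})\sum_{i=2}^n\phi_{p_i}\Big)\prod_{i=2}^n[p_i] & \text{if $n$ is odd.}
\end{cases}
\end{equation}

\subsection{Signatures of pretzel knots}

Define the sawtooth function by $\psi(y)=2(y-\lfloor y\rfloor)-1$ for $y\notin\Z$ and $\psi(y)=0$ for $y\in\Z$. Put
\[
\sigma_p(y)=p\,\psi(y)-\psi(py).
\]
If $0<y<\frac12$ and $py\notin\Z$, then $\sigma_p(y)=2\lfloor py\rfloor+1-p$, and this is the signature of $T(2,p)$ at $\omega=-e^{2\pi iy}$. Indeed, for $p>0$ the usual Seifert matrix gives a tridiagonal form whose eigenvalues are positive multiples of $\cos(\pi j/p)-\cos(\pi y)$, $0<j<p$. Changing the sign of $p$ changes the sign of both quantities.

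\begin{lem}\label{l:sig}
Suppose that $K$ is slice. There is an integer $e$, equal to $p_1$ if $n$ is even and to $2$ or $-2$ if $n$ is odd, such that
\[
|\sigma_e(y)+\sigma_{p_2}(y)+\dots+\sigma_{p_n}(y)|\leq1
\]
for all but finitely many $y\in(0,\frac12)$.
\end{lem}

\begin{proof}
Let $n$ be even. An oriented band joining the upper and the lower arc between two columns turns $K$ into a connected sum of the links $T(2,p_i)$. Such a band move adds a row and a column to a suitable Seifert matrix, so it changes each signature by at most $1$.

Let $n$ be odd. In the surface given by Seifert's algorithm, the even column bounds a twisted band whose complement is connected. Untwisting this band changes one diagonal entry of a Seifert matrix, and turns $K$ into the connected sum of $T(2,p_2),\dots,T(2,p_n)$. So the Hermitian forms of the two knots differ by a form of rank one, whose sign $\varepsilon$ does not depend on $\omega$. Both forms are nonsingular for all but finitely many $\omega$, and therefore $\sum_{i\geq2}\sigma_{p_i}(y)\in\{0,2\varepsilon\}$. Since $\sigma_{2\varepsilon}=-\varepsilon$ on $(0,\frac12)$, we can take $e=2\varepsilon$.
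\end{proof}

\subsection{Double branched covers}\label{s:cover}

The double branched cover $Y(p_1,\dots,p_n)$ of $K$ is obtained by surgery on a $0$--framed unknot together with $n$ of its meridians, framed by $p_1,\dots,p_n$ \cite{Mo}. Equivalently, it is the Seifert space obtained from $S^2\times S^1$ by surgery on $n$ fibres with slopes $p_i\mu_i+h$, where $h$ is the class of a regular fibre and $\mu_i$ is the meridian of the $i$-th fibre. It does not depend on the order of the parameters.

For a closed oriented $3$--manifold $Y$ and a character $\chi\colon H_1(Y)\to\C^*$ of finite order, let $\sigma(Y,\chi)$ be the Casson--Gordon signature. If $\chi$ extends over a cobordism, the values of $\sigma$ at the two ends differ by the twisted signature of the cobordism minus its ordinary signature. We need two general results. The first is \cite[Theorems~2 and~3]{CG}; see also \cite[Section~2]{Mi}. The second is \cite[Theorem~6.7]{CF}.

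\begin{thm}[Casson--Gordon]\label{t:CG}
Let $Y$ be the double branched cover of a slice knot, and let $W$ be the double cover of $B^4$ branched over a slice disc, which is a rational homology ball. If $\chi$ is a character of $H_1(Y)$ of prime power order which extends to $H_1(W)$, and $H_1(Y;\C_\chi)=0$, then $|\sigma(Y,\chi)|\leq1$.
\end{thm}

\begin{thm}[Cimasoni--Florens]\label{t:CF}
Let $Y$ be obtained by surgery on a framed link $L$ with linking matrix $\Lambda$. Let $m$ be a prime power, and suppose that $\chi$ sends the $j$-th meridian to a primitive $m$-th root of unity $e^{2\pi i\theta_j}$, with $0<\theta_j<1$, for every $j$. Then
\[
\sigma(Y,\chi)=\sigma_L-\sum_{j<k}\Lambda_{jk}-\sign\Lambda+2\sum_{j,k}(1-\theta_j)\theta_k\Lambda_{jk},
\]
where $\sigma_L$, a coloured signature of $L$, is the signature of a Hermitian form on the first homology of a $C$--complex for $L$.
\end{thm}

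\section{The family $P(a,-a-2,-2\kappa)$}\label{s:family}

\begin{thm}\label{t:family}
Let $a,q_1,\dots,q_r\geq3$ be odd, with $r\geq0$, and let $\kappa\neq0$ be an integer. A pretzel knot $K$ whose parameters are $a,-a-2,-2\kappa,q_1,-q_1,\dots,q_r,-q_r$, in any order, is not slice.
\end{thm}

Throughout this section we suppose that $K$ is slice, and we put $b=(a+1)/2$. By \eqref{e:alex} we have $\Delta_K(-x)\doteq D(x)\prod_j[q_j]^2$, where
\[
D(x)=[a][a+2]-\kappa x^{a-1}(x+1)^2 .
\]
The polynomial $D$ is monic and reciprocal of degree $2a$, and $D(-1)=1$. By unique factorisation it inherits the Fox--Milnor condition. So $D(x)=x^af(x)f(x^{-1})/f(0)$ for a monic $f\in\Z[x]$ of degree $a$ with $f(0)=\pm1$. Evaluating at $x=-1$ gives
\begin{equation}\label{e:f}
D(x)=-x^af(x)f(x^{-1}),\qquad f(0)=-1,\qquad f(-1)=\pm1 .
\end{equation}
Let $\delta=|f(1)|$. Evaluating at $x=1$ shows that $\delta$ is odd and that
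\begin{equation}\label{e:delta}
4\kappa=a(a+2)+\delta^2,\qquad\text{that is,}\qquad \kappa=b^2+\frac{\delta^2-1}{4}.
\end{equation}
The Casson--Gordon invariants will show that $\delta$ divides $\kappa$, and the factorisation \eqref{e:f} will show that it does not.

\subsection{Casson--Gordon invariants}\label{s:CG}

Let $Y$ be the double branched cover of $K$, and let $Y_0=Y(a,-a-2,-2\kappa)$. Choose $c\in\{a,-a-2\}$. In the surgery diagram of $Y_0$, slide the other two meridians over the $c$--framed one, and cancel the latter against the $0$--framed unknot. This presents $Y_0$ as surgery on $L=T(2,2c)$, with linking matrix
\[
\Lambda=\begin{pmatrix}c-2\kappa&c\\c&-2\end{pmatrix}
=\begin{pmatrix}-\frac{c^2+\delta^2}{2}&c\\c&-2\end{pmatrix}.
\]
This matrix is negative definite with determinant $\delta^2$. The meridians $\mu,\mu'$ of $L$ satisfy $2\mu'=c\mu$. Hence $H_1(Y_0)$ is cyclic of order $\delta^2$, generated by $\mu$, and the regular fibre is $h=2\kappa\mu$.

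The next lemma transfers the Casson--Gordon bound from $Y$ to $Y_0$. Its hypothesis on $h$ is what makes the bound independent of the number of strands.

\begin{lem}\label{l:transfer}
If $\chi_0$ is a character of $H_1(Y_0)$ whose order is a prime power dividing $\delta$, and $\chi_0(h)\neq1$, then $|\sigma(Y_0,\chi_0)|\leq1$.
\end{lem}

\begin{proof}
We use the standard cobordism that cancels complementary fibres (compare \cite{Ac}). Start with $Y_0\times I\to S^2\times I$. Let $B\subset S^2$ be a disc missing the exceptional points, so that the part over $B\times I$ is a product with $S^1$. Choose disjoint arcs $\gamma_1,\dots,\gamma_r$ in $B\times I$ with all endpoints on $B\times\{1\}$. Replace $\gamma_j\times D^2\times S^1$ by the product of $\gamma_j$ with a solid torus, glued in with slope $q_j[\partial D^2]+h$. The two ends of $\gamma_j$ have opposite orientations, so they create fibres with parameters $q_j$ and $-q_j$. We obtain a cobordism $X$ from $Y_0$ to $Y$. It carries a circle action with finite stabilisers and quotient $S^2\times I$, which extends the Seifert actions on both ends. By the rational Gysin sequence, $X$ is a rational homology cobordism.

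Let $W$ be as in Theorem~\ref{t:CG}. Then $W'=W\cup_YX$ is a rational homology ball bounded by $Y_0$. By duality the kernel of $H_1(Y_0)\to H_1(W')$ has order $\delta$, so it equals $\delta H_1(Y_0)$. Thus $\chi_0$ vanishes on this kernel and extends to a character $\chi$ of $H_1(W')$. Passing to a primary part, we may take $\chi$ of prime power order.

In the cyclic cover of $X$ defined by $\chi$, the deck transformation given by $h$ is the time one map of the lifted circle action. It therefore acts trivially on homology. Since it acts on $H_*(X;\C_\chi)$ through the scalar $\chi(h)\neq1$, we get $H_*(X;\C_\chi)=0$. In the same way $H_*(Y;\C_\chi)=0$. So both signatures of $X$ vanish, $\sigma(Y_0,\chi_0)=\sigma(Y,\chi)$, and Theorem~\ref{t:CG} applies to $(Y,\chi)$.
\end{proof}

\begin{prop}\label{p:divides}
The integer $\delta$ divides $\kappa$.
\end{prop}

\begin{proof}
Otherwise there is a prime power $m$ that divides $\delta$ but not $\kappa$. Choose $c\in\{a,-a-2\}$ prime to $m$, and define $\chi_0(\mu)=e^{2\pi i\theta}$ with $\theta=(m-1)/2m$. Then $\chi_0(h)\neq1$, and both $\chi_0(\mu)$ and $\chi_0(\mu')=e^{2\pi i\theta'}$, where $0<\theta'<1$, have order $m$. With $s=1-2\theta'$, Theorem~\ref{t:CF} reads
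\[
\sigma(Y_0,\chi_0)=\sigma_L+1+s^2-\frac{cs}{m}-\frac{c^2+\delta^2}{4}\Big(1-\frac1{m^2}\Big).
\]
The link $L$ bounds a $C$--complex made of two discs with $|c|$ clasps, so $\sigma_L\leq|c|-1$. If $m=3$, then $|s|=\frac13$, $|c|\geq5$ and $\delta\geq3$, whence
\[
\sigma(Y_0,\chi_0)\leq\tfrac19\big(2|c|(5-|c|)-17\big)<-1 .
\]
If $m\geq5$, then $|s|<1$ and $\delta\geq5$, whence
\[
\sigma(Y_0,\chi_0)<\tfrac6{25}|c|(5-|c|)-5<-1 .
\]
Both cases contradict Lemma~\ref{l:transfer}.
\end{proof}

\subsection{Alexander polynomials}

Modulo a prime dividing $\kappa$ we have $D\equiv[a][a+2]$. We draw three consequences of this and \eqref{e:f}. The following identity will be used twice:
\begin{equation}\label{e:E}
x^{-2b}(x-1)^2D(x)=x^{2b}+x^{-2b}-x-x^{-1}-\kappa(x-x^{-1})^2 .
\end{equation}

\begin{lem}\label{l:small}
Let $p$ be a prime dividing both $\kappa$ and $a(a+2)$, and let $p^v$ be the exact power of $p$ in $a(a+2)$. Then $p^v\in\{3,5\}$.
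\end{lem}

\begin{proof}
Let $c\in\{a,-a-2\}$ be the multiple of $p$, so that $c+1=\pm2b$. Write $p^v=2k+1$ and $u=x-1$. Modulo $p$ the polynomial $D$ vanishes to order $2k$ at $x=1$, so each factor in \eqref{e:f} vanishes to order $k$. Hence $D\in(p,u^k)^2\subset(p^2,u^k)$, and \eqref{e:E} is zero in the ring $R=\Z[u]/(p^2,u^{k+2})$. In this ring $x^c-1\in pR$, so $x^{-c}-1=-(x^c-1)$, and \eqref{e:E} becomes
\[
(x-x^{-1})\big(x^c-1-\kappa(x-x^{-1})\big)=0 .
\]
The first factor is $u$ times a unit. Therefore $x^{c+1}\equiv x+\kappa(x^2-1)$ modulo $(p^2,u^{k+1})$. Comparing coefficients of $u^j$, we see that $p^2$ divides
\[
\binom{c+1}{j}=\frac{(c+1)c}{j(j-1)}\prod_{i=1}^{j-2}\frac{c-i}{i}\qquad\text{for }3\leq j\leq k .
\]
Each quotient $(c-i)/i$ is a $p$--adic unit, because $i<p^v$. If $p^v\geq7$, then $j=\max(3,p^{v-1})$ lies in the stated range and gives a number of $p$--adic valuation $1$, a contradiction.
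\end{proof}

\begin{lem}\label{l:order}
If $p\mid\kappa$ and $\ell\mid a(a+2)$ are distinct primes, then $p$ has odd order modulo $\ell$.
\end{lem}

\begin{proof}
A primitive $\ell$-th root of unity $\zeta\in\overline\F_p$ is a root of $[a][a+2]$ of odd multiplicity, namely the exact power of $p$ in $a$ or in $a+2$. If $p$ had even order modulo $\ell$, a power of the Frobenius map would send $\zeta$ to $\zeta^{-1}$. These would then be roots of $f$ of equal multiplicity, and by \eqref{e:f} the multiplicity of $\zeta$ in $D$ would be even.
\end{proof}

\begin{lem}\label{l:sign}
If $b$ is odd, then $\delta>5$.
\end{lem}

\begin{proof}
Here $b\geq3$, $a\equiv1\pmod4$, and $\kappa>1$ is odd by \eqref{e:delta}. Fix a prime $p\mid\kappa$, and let $x_1,\dots,x_a$ be the roots of $f$ in $\overline\F_p$. Their product is $1$, and the $x_i^{\pm1}$ are the roots of $[a][a+2]$, with multiplicity. In particular $x_i$ has odd order, so it has a unique square root $y_i$ of odd order, and $\prod y_i=1$. Squaring permutes the roots of $[a][a+2]$ and preserves their multiplicities. Hence the $y_i+y_i^{-1}$ are a permutation of the $x_i+x_i^{-1}$, and in $\overline\F_p$ we have
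\[
-f(-1)=\prod(1+x_i)=\prod(y_i+y_i^{-1})=\prod(x_i+x_i^{-1}).
\]
To find the last product, evaluate the identity $[a][a+2]=\prod\big(x^2-(x_i+x_i^{-1})x+1\big)$ at a square root $\iota$ of $-1$. This gives $\iota=-\iota\prod(x_i+x_i^{-1})$. Thus $f(-1)\equiv1\pmod p$, and so $f(-1)=1$ by \eqref{e:f}. Since $f(0)=-1$, the polynomial $f$, and hence $D$, has a real root $-t$ with $0<t<1$.

Put $\xi=(t-t^{-1})^2$ and $U=t^{b-1}+t^{b-3}+\dots+t^{1-b}$. As $b\geq3$ is odd, $U\geq b-2+t^2+t^{-2}=b+\xi$. If $\delta\leq5$, then $\kappa\leq b^2+6$, and the value of \eqref{e:E} at $x=-t$ is
\[
2+t+t^{-1}+\xi(U^2-\kappa)\geq4+\xi(6\xi-6)>0 .
\]
This contradicts $D(-t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
By Proposition~\ref{p:divides} and \eqref{e:delta}, $\delta$ divides both $\kappa$ and $a(a+2)$. By Lemma~\ref{l:small} it divides $15$. Lemma~\ref{l:order} with $(p,\ell)=(5,3)$ excludes $\delta=15$. So $\delta\leq5$, and Lemma~\ref{l:sign} shows that $b$ is even. Then $\kappa$ is even too, and Lemma~\ref{l:order} with $(p,\ell)=(2,\delta)$ excludes $\delta=3$ and $\delta=5$. Finally let $\delta=1$, and let $\ell$ be a prime factor of $a+2=2b+1$. Every prime factor of $2b$ divides $\kappa=b^2$, and so has odd order modulo $\ell$. This is impossible, since $2b\equiv-1\pmod\ell$.
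\end{proof}

\section{The general case}\label{s:general}

\subsection{Sums of sawtooth functions}

For a finite list $\cP$ of nonzero integers, with repetitions allowed, put
\[
G(y)=\sum_{p\in\cP}\psi(py),\qquad n_d=\#\{p\in\cP: d\mid p\},\qquad \rho_d=\sum_{p\in\cP,\ d\mid p}\frac dp .
\]

\begin{prop}\label{p:three}
Suppose that the entries of $\cP$ have sum zero, that exactly one of them is even, and that no two of them are opposite. Suppose also that
\begin{itemize}
\item[(a)] $|G(y)|\leq1$ for almost all $y$;
\item[(b)] if $d>1$ is odd and $n_d$ is even, then $\rho_d=0$.
\end{itemize}
Then $\cP$ has exactly three entries.
\end{prop}

Condition (b) cannot be dropped, as the list $(9,1,-5,-3,-2)$ shows. We keep the hypotheses of the proposition in the next two lemmas, and we call the even entry $e$. We shall use the Fourier expansion, valid for every $y$,
\begin{equation}\label{e:fourier}
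\psi(y)=-\frac2\pi\sum_{k\geq1}\frac{\sin2\pi ky}{k}.
\end{equation}

\begin{lem}\label{l:L2}
We have $\sum_{d\text{ odd}}\rho_d^2<3$.
\end{lem}

\begin{proof}
By \eqref{e:fourier} and Parseval's identity, $\int_0^1\psi(py)\psi(qy)\,dy=\gcd(p,q)^2/(3pq)$. Let $w_d=\prod_{\ell\mid d}(1-\ell^{-2})$, the product being over primes, so that $\sum_{d\mid k}w_dd^2=k^2$. Then
\[
3\geq3\int_0^1G^2=\sum_{p,q\in\cP}\frac{\gcd(p,q)^2}{pq}=\sum_{d\geq1}w_d\rho_d^2 .
\]
An even $d$ can divide only the entry $e$. So the even $d$ contribute $1-(e_0/e)^2\geq\frac34$, where $e_0$ is the odd part of $e$. For odd $d$ we have $w_d>1-\sum_{k\geq1}\frac1{4k(k+1)}=\frac34$. The lemma follows.
\end{proof}

\begin{lem}\label{l:odd}
For every odd $d>1$, the number $n_d$ is odd or zero.
\end{lem}

\begin{proof}
Let $d$ be the largest counterexample. By (b) we have $\rho_d=0$. Hence $d\nmid e$, for otherwise exactly one term of $\rho_d$ would have even denominator. So all entries divisible by $d$ are odd.

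For a positive multiple $k$ of $d$, let $\nu(k)$ be the number of entries equal to $\pm k$. These entries all have the same sign. If $k$ is maximal under divisibility among the multiples of $d$ with $\nu(k)>0$, then $|\rho_k|=\nu(k)$. By Lemma~\ref{l:L2} there are at most two such maximal elements, say $A$ and $B$ with $A=B$ allowed, and $\nu(A)=\nu(B)=1$. The set $T=\{A,B,\gcd(A,B)\}$ has one or three elements, and every divisor of $A$ or of $B$ divides an odd number of them.

Since $n_d$ is even, $\nu$ is not the indicator function $1_T$. Let $k$ be the largest multiple of $d$ with $\nu(k)\neq1_T(k)$. It is a proper divisor of $A$ or of $B$. The entries that are proper multiples of $k$ have distinct absolute values, all in $T$. Their contribution to $\rho_k$ therefore has absolute value at most $\frac13+\frac15+\frac17<1$, and at most $\frac13$ if $A=B$.

If $k=d$, then $\rho_d=0$ forces $\nu(d)=0$. So $n_d\leq3$, that is, $n_d=2$. But then $\rho_d=0$ says that two entries are opposite, which is excluded.

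If $k>d$, then the positive integer
\[
n_k=\#\{\tau\in T:k\mid\tau\}+\nu(k)-1_T(k)
\]
is odd, by the choice of $d$. The first term is odd as well, so $\nu(k)-1_T(k)$ is even and nonzero, and $\nu(k)\geq2$. Thus $|\rho_k|>1$ if $A\neq B$, and $|\rho_k|\geq\frac53$ if $A=B$. Together with $|\rho_A|=|\rho_B|=1$, this contradicts Lemma~\ref{l:L2} in both cases.
\end{proof}

The following lemma holds for an arbitrary list. We include the standard proof.

\begin{lem}\label{l:terminal}
If $G(j/N)=0$ for all $j\in\Z$, then every residue class modulo $N$ contains as many entries of $\cP$ as its negative does.
\end{lem}

\begin{proof}
Let $g(k)=\sum_{p\in\cP}\sin(2\pi pk/N)$. By Fourier inversion on $\Z/N$, it suffices to show that $g=0$. By \eqref{e:fourier}, the hypothesis says that $\sum_{k\geq1}g(jk)/k=0$ for all $j$. If $g\neq0$, choose $j$ with $g(j)\neq0$ and $\gcd(j,N)$ as large as possible, and put $N'=N/\gcd(j,N)$. The function $k\mapsto g(jk)$ is odd, has period $N'$, and vanishes when $\gcd(k,N')>1$. So it is a combination $\sum c_\chi\chi$ of odd Dirichlet characters modulo $N'$. For every $u\in\Z$ we get
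\[
0=\sum_{k\geq1}\frac{g(juk)}k=\sum_\chi c_\chi L(1,\chi)\,\chi(u).
\]
The characters are linearly independent, and $L(1,\chi)\neq0$ by Dirichlet's theorem. So all $c_\chi$ vanish, which contradicts $g(j)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
As the entries have sum zero, the number of odd entries is even and positive. Away from its jumps, $G(y)=-\sum_p(2\lfloor py\rfloor+1)$ is therefore an odd integer, and by (a) it equals $\pm1$. At a fraction with reduced denominator $d$, the function $G$ jumps by $-2\sum_{d\mid p}\sgn p$, and its value there is the mean of its one-sided limits. Hence
\begin{equation}\label{e:jump}
\Big|\sum_{p\in\cP,\ d\mid p}\sgn p\,\Big|\leq1,
\end{equation}
and $G$ vanishes at such a fraction whenever $n_d$ is odd.

Let $N$ be the largest absolute value of an odd entry. By Lemma~\ref{l:odd}, $n_d$ is odd for every divisor $d>1$ of $N$. Since $G$ also vanishes at the integers, $G(j/N)=0$ for all $j$, and Lemma~\ref{l:terminal} applies.

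Suppose that there is an odd entry $q$ with $|q|<N$. No odd entry $q'$ is congruent to $-q$ modulo $N$, because $q+q'$ is even, nonzero and less than $2N$ in absolute value. So $e\equiv-q\pmod N$, and $q$ is the only such entry. As $N\nmid e$, inequality \eqref{e:jump} with $d=N$ shows that exactly one entry equals $\pm N$. If instead there is no such $q$, then all odd entries equal $\pm N$, and \eqref{e:jump} shows that there are at most two of them. In both cases $\cP$ has three entries.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Start with the list $(e,p_2,\dots,p_n)$ of Lemma~\ref{l:sig}. Delete pairs of opposite entries until none remain, and then append copies of $1$, or copies of $-1$, until the sum is zero. Call the result $\cP$. It has one even entry, and it has no opposite entries because $|p_i|>1$.

Since $\sigma_{-p}=-\sigma_p$, $\sigma_{\pm1}=0$ and the entries have sum zero, we have
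\[
G=-\sum_{p\in\cP}\sigma_p=-(\sigma_e+\sigma_{p_2}+\dots+\sigma_{p_n}).
\]
The function $G$ is odd and has period $1$, so Lemma~\ref{l:sig} gives condition (a).

For condition (b), let $\zeta$ be a root of unity of odd order $d>1$. The deletions and additions above change neither $\rho_d$ nor the parity of $n_d$. If $d\mid p$, then $[p]$ has a simple zero at $\zeta$ and $\phi_p$ has a simple pole there, with residue $2\zeta/p$. Otherwise $[p]$ is nonzero and $\phi_p$ is regular at $\zeta$. So, if $\rho_d\neq0$, formula \eqref{e:alex} shows that the order of $\Delta_K(-x)$ at $\zeta$ is congruent to $n_d-1$ modulo $2$. By the Fox--Milnor condition, roots on the unit circle have even multiplicity. Hence $n_d$ is odd, and (b) holds.

By Proposition~\ref{p:three}, the list $\cP$ has three entries. If $n$ is even, then $e=p_1$ and an odd number of odd parameters survive the deletions. So exactly one survives, and its sum with $p_1$ is $\pm1$. This is case $(1)$.

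If $n$ is odd, then $e=\pm2$ and an even number of odd parameters survive. If none does, we are in case $(2)$. Otherwise exactly two survive, and their sum is $\pm2$. After replacing $K$ by its mirror image if necessary, they are $a$ and $-a-2$ for some odd $a\geq3$. This is excluded by Theorem~\ref{t:family}.
\end{proof}

\begin{rem}
For even $n$ the proof uses only the Seifert form. In that case Theorem~\ref{t:main} therefore holds for all algebraically slice knots.
\end{rem}

\appendix
\section{The Alexander polynomial}

We derive \eqref{e:alex} from the Conway polynomial $\nabla$, with $z=v-v^{-1}$ and $x=-v^2$. Consider tangles whose four ends point alternately in and out. Write $T^N$ for the closure of $T$ along the top and the bottom, and $T^D$ for its closure along the two sides. For a horizontal sum, Conway's formula \cite{Co} states that
\[
\nabla\big((T_1+\dots+T_s)^N\big)=\sum_{j}\nabla(T_j^N)\prod_{k\neq j}\nabla(T_k^D).
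\]
(The skein relation reduces this to the case of crossingless tangles, where it is immediate.)

Group the parallel columns of $K$ into adjacent pairs. A pair with parameters $p,q$ is a tangle of the above kind, with $T^N=T(2,p+q)$ and $T^D=T(2,p)\#T(2,q)$. The skein relation gives $\nabla(T(2,p))=(-v)^{1-p}[p]$, so
\[
\nabla(T^D)=(-v)^{2-p-q}[p][q],\qquad \frac{\nabla(T^N)}{\nabla(T^D)}=\frac{1-x}{2v}(\phi_p+\phi_q).
\]
This proves \eqref{e:alex} for $n$ even. For $n$ odd there is one more tangle, the antiparallel even column. It has $\nabla(T^N)=1$ and $\nabla(T^D)=-p_1z/2$. Since $-z(1-x)/v=x-x^{-1}$, the second formula follows.

\end{document}
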